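# The leading off-diagonal term of the form factor for arbitrary time reversal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun, Haake and Heusler argued that the orbit pairs of Sieber and Richter survive when time reversal is non-conventional, and that they contribute to the form factor in the usual way. We evaluate this contribution rigorously for every mixing Anosov energy shell with two degrees of freedom and every finite group of symmetries and time reversals. No special configuration space and no statistical hypothesis is needed. After an average over $\hbar$ the pairs contribute $-2\iota\tau^2$, where $\iota\in\{1,0,-1\}$ is Wigner's indicator. The classical dynamics does not determine the sign. For a spinless particle in a magnetic field it can alternate between the orthogonal and the symplectic value with the parity of the flux.

## 1. Introduction

The Gutzwiller trace formula turns the spectral form factor into a sum over pairs of periodic orbits,

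$$
K(\tau)=\frac1{T_H}\Big\langle\sum_{\gamma,\gamma'}A_\gamma A_{\gamma'}W_\gamma W_{\gamma'}^*\,\delta\Big(\tau T_H-\frac{T_\gamma+T_{\gamma'}}2\Big)\Big\rangle .\tag{1}
$$

Here $T_H$ is the Heisenberg time, $T_\gamma$ the period, $M_\gamma$ the stability matrix, and $A_\gamma=T_\gamma|\det(1-M_\gamma)|^{-1/2}$. The factor $W_\gamma$ contains the action and Maslov phases. For chaotic systems one expects [1] the random matrix result

$$
K(\tau)=(1+\iota^2)\,\tau-2\iota\,\tau^2+O(\tau^3),\tag{2}
$$

with $\iota=1,0,-1$ for the orthogonal, unitary and symplectic ensembles. In the last case both levels of a Kramers doublet are counted. The linear term is given by the diagonal approximation [2].

Sieber and Richter [3] obtained the term $-2\tau^2$ from orbits made of two loops, each paired with the orbit that runs through one loop backwards. Braun, Haake and Heusler [4] considered non-conventional time reversal (NCTR). They found the same pairs in a configuration space whose coordinates the NCTR leaves unchanged. They constructed the partner from linearized Poincaré maps, but did not carry out the sum over pairs.

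The calculation was later moved to phase space [5] and extended to all orders [6]. It was also adapted to discrete symmetries [7] and to spin [8]; see [9] for a review. Symplectic statistics without spin were found in [10], and a trace formula with antiunitary symmetries is given in [11].

These evaluations of the pair sum are heuristic. They linearize the motion in the encounter, equate the amplitudes of the partners, and treat all loops as equidistributed. Yet the terms of the sum are, in absolute value, larger than the result by a factor $1/\hbar$, so even small relative errors could change the answer. Huynh and Kunze [12] proved that partners exist, and estimated their action difference, for geodesic flows of constant negative curvature. We know of no published proof of the value of the sum. Below we give one, for conventional and non-conventional time reversal alike.

Let $\Sigma$ be a compact connected regular energy shell of a smooth Hamiltonian system with two degrees of freedom. Write $\phi^t$ for the flow, $\omega$ for the symplectic form, $\mu$ for the Liouville measure, and $\Omega=\mu(\Sigma)$. We make three assumptions.

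1. The flow is Anosov and topologically mixing.
2. A finite group $G=G_0\cup G_1$ of diffeomorphisms acts on $\Sigma$. Elements of $G_0$ commute with the flow and preserve $\omega$. Elements $\Theta$ of the nonempty set $G_1$ satisfy $\Theta\phi^t=\phi^{-t}\Theta$ and $\Theta^*\omega=-\omega$.
3. The orbit phases are holonomies of a Hermitian line bundle $\mathcal L$ with curvature $\omega/\hbar$. Flux lines and Maslov phases enter as flat factors. Each $g\in G$ has a lift $\hat g$ to $\mathcal L$ which preserves norm and connection, and which is linear for $g\in G_0$ and antilinear for $g\in G_1$.

The third assumption says that the symmetries survive quantization. Lifts are unique up to constant phases. A subspectrum is labelled by an irreducible unitary representation of the group of linear lifts, in which constant phases act as themselves. Let $\chi$ be its character and $d$ its dimension. Wigner's indicator [13] and the Heisenberg time are

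$$
\iota=\frac1{|G_0|}\sum_{\Theta\in G_1}\chi(\hat\Theta^2)\in\{1,0,-1\},\qquad T_H=\frac{\Omega_\chi}{2\pi\hbar},\qquad \Omega_\chi=\frac{d\,\Omega}{|G_0|}.\tag{3}
$$

The orbits in (1) now close up to a symmetry, $\phi^{T_\gamma}z=gz$, and are counted modulo $G_0$ [14]. Their phase factor is $W_\gamma=\chi(\hat g)$, where $\hat g$ is the lift that agrees at $z$ with parallel transport along the orbit.

To define the pairs, choose a $G$-invariant metric in which stable lengths decrease and unstable lengths increase at a positive rate. A *rectangle* is a point $x$ together with points $p\ne x$ and $q\ne x$ on its strong stable and strong unstable leaves, at small distances $|p|$ and $|q|$ along these leaves. Its fourth corner $y$ lies on the strong unstable leaf of $p$ and on the weak stable leaf of $q$. The flow slides a rectangle along without changing its signed symplectic area $\Delta$.

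Fix a small $\delta>0$ and then a much smaller $\Delta_0>0$. An *encounter of type* $(\Theta_1,\Theta_2)\in G_1\times G_1$ is a rectangle with $|\Delta|\le\Delta_0$, together with loop times $t_1,t_2$ such that

$$
\phi^{t_1}x=\Theta_1y,\qquad \phi^{-t_2}x=\Theta_2y .\tag{4}
$$

Sliding by a time $r$ replaces $(t_1,t_2)$ by $(t_1-2r,\,t_2+2r)$ and is regarded as giving the same encounter. We require $t_1,t_2>0$ as long as $|p|,|q|\le\delta$. This is the usual condition that the two close stretches do not overlap. The orbit $\gamma$ of $x$ has period $t_1+t_2$ and closes up to $\Theta_1\Theta_2^{-1}$.

**Theorem 1.** *Each encounter has a unique partner orbit $\gamma'$ that closely follows the first loop reversed and the second loop unchanged. There is a number $\Delta S$, independent of $\hbar$ and with $\frac12\le\Delta S/\Delta\le2$, such that exactly*

$$
W_\gamma W^*_{\gamma'}=w(\Theta_1,\Theta_2)\,e^{i\Delta S/\hbar},\qquad w(\Theta_1,\Theta_2)=\chi(\hat\Theta_1\hat\Theta_2^{-1})\,\chi(\hat\Theta_1^{-1}\hat\Theta_2^{-1})^* .\tag{5}
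$$

The number $\Delta S$ is a symplectic area, as in the known formulas for conventional time reversal [5, 15]. Put

$$
T=\tfrac12(T_\gamma+T_{\gamma'}),\qquad \mathcal A=|\det(1-M_\gamma)\det(1-M_{\gamma'})|^{-1/2}.
$$

The next statement is purely classical. It shows that the action correlations, in the sense of [16], have a universal logarithmic singularity.

**Theorem 2.** *Let $\Phi(\zeta,v)$ be a Schwartz function, with support in a compact range of $v>0$, such that $\int\Phi(\zeta,v)\,d\zeta=0$ for all $v$. There is $\eta>0$, depending only on the flow, such that the sum over the encounters of any fixed type satisfies*

$$
\sum\mathcal A\;\Phi\Big(\frac{\Delta S}\hbar,\hbar T\Big)=\frac4\Omega\iint\Phi(\zeta,v)\log|\zeta|\,d\zeta\,dv+O(\hbar^\eta).\tag{6}
$$

Let $K_2(\tau)$ be the sum (1), before averaging, taken over the pairs supplied by all encounters of all types, with the factor $1/|G_0|$ for counting modulo $G_0$. Each close approach of an orbit to its time reverse appears twice, once for each choice of the loop to be reversed. This is the counting of [3, 6]. As there, we keep the full period in $A_\gamma$ for repeated orbits, whose total weight is exponentially small.

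We average over Planck's constant, which for scaling systems amounts to an energy average. Flux quantization may restrict $\hbar$. We therefore let $k=1/\hbar$ run through an arithmetic progression $\mathcal N$ of step $m$, along which the group of lifts and $\chi$ stay the same. We take $\Delta_0\le\pi/2m$.

**Theorem 3.** *For $f,h\in C_c^\infty(0,\infty)$ with $\int f=1$, as $N\to\infty$,*

$$
\sum_{k\in\mathcal N}\frac mN f\Big(\frac kN\Big)\int h(\tau)\,K_2(\tau)\big|_{\hbar=1/k}\,d\tau=-2\iota\int\tau^2h(\tau)\,d\tau+O(N^{-\eta}).\tag{7}
$$

The pairs thus give exactly the quadratic term of (2) in all three classes. The proofs are in the Appendix.

Suppose that $G$ is generated by one involution $\Theta$. Then $\iota=\hat\Theta^2=\pm1$, and (5) reads $W_\gamma W_{\gamma'}^*=\iota\,e^{i\Delta S/\hbar}$. If $\Theta$ has a fixed point, $\hat\Theta$ acts there as an antiunitary map of a complex line, and the square of such a map is $+1$.

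This explains the range of validity of [4]. An involution that leaves global configuration coordinates unchanged acts on each momentum plane, and every involution of a plane has a fixed point. Whenever the configuration space of [4] exists, therefore, $\iota=1$, and (7) confirms the orthogonal value.

Without fixed points the conclusion can fail. Consider a spinless particle of unit mass and charge on a closed oriented surface of genus $\mathsf g\ge2$. Let the metric, the magnetic field strength $B$ and the potential be invariant under an orientation-reversing involution $P$ without fixed points. Then $P$ combined with velocity reversal is an NCTR.

The flow is Anosov for curvature $-1$, zero potential and constant $B$ with $0<B^2<2E$, and it remains so under small perturbations. It is mixing because it is not a suspension [17]. There are no Maslov phases because there are no conjugate points [18]. Let the total flux be $2\pi\hbar n$, and let $\hat P$ be an antilinear lift of $P$ to the magnetic line bundle, so that $\iota=\hat P^2$.

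The quotient by $P$ is a sphere with $\mathsf g+1$ cross-caps. Their core curves lift to $\mathsf g+1$ circles on which $P$ acts as a half turn. These circles cut the surface into two halves, each carrying the flux $\pi\hbar n$. If $\Pi$ is parallel transport along half of such a circle, the holonomy of the full circle is

$$
\hat P\,\Pi\,\hat P^{-1}\Pi=\hat P^2(\hat P^{-1}\Pi)^2=\iota ,
$$

because $\hat P^{-1}\Pi$ is an antiunitary map of one fibre. Stokes' theorem on one half of the surface gives $(-1)^n=\iota^{\mathsf g+1}$.

This relation is known from the theory of real and quaternionic line bundles, which also shows that for even $\mathsf g$ a bundle with such a lift exists for every $n$ [19]. A symmetric connection with the required curvature is obtained by averaging. Applying Theorem 3 to each parity of $n$ separately, we find for even genus

$$
K_2(\tau)\;\longrightarrow\;-2\,(-1)^n\,\tau^2 .\tag{8}
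$$

The classical orbits and their pairing are the same for all $n$. For odd $n$, however, every pair acquires an extra phase $\pi$, and the result is that of the symplectic ensemble.

In summary, Sieber–Richter pairs exist for every time reversal symmetry of a mixing Anosov shell with two freedoms, and their sum is fixed by Wigner's indicator alone. Our theorems concern this family of pairs. They do not show that all other pairs cancel at order $\tau^2$, or that the trace formula is accurate at the Heisenberg time. They do not cover billiards.

## Appendix

The constants $C,\lambda>0$ may change from line to line. We use two published results.

**(i)** For a smooth volume-preserving Anosov flow on a closed three-manifold, the weak stable and unstable foliations are $C^{1+\alpha}$ for every $\alpha<1$. The strong foliations and their tangent lines are Hölder continuous [20]. We take $\alpha=3/4$, call the Hölder exponent $\alpha_0\le\alpha$, and write $\|\cdot\|$ for the $\alpha_0$-Hölder norm.

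**(ii)** A topologically mixing $C^\infty$ Anosov flow on a closed three-manifold is exponentially mixing for every equilibrium measure with Hölder potential, in particular for $\mu$ [21]. Thus, for Hölder functions $\Psi$ on $\Sigma\times\Sigma$,

$$
\int\Psi(x,\phi^tx)\,d\mu=\Omega^{-1}\iint\Psi\,d\mu\,d\mu+O(\|\Psi\|e^{-\lambda t}).
$$

The cited result treats products of two functions. The general case follows by a partition of unity on a scale $e^{-\lambda't}$ with small $\lambda'$.

**A. Loops as maps.** Cover $\Sigma$ by finitely many flow boxes $\{\phi^rz:z\in D,\ |r|<r_0\}$ over small transversal discs $D$. Let $\pi_j$ be a smooth partition of unity supported well inside these boxes. We take $\delta$ much smaller than the boxes.

By (i), each $D$ has $C^{1+\alpha}$ coordinates $(s,u)\in I\times I$, with $I$ an interval centred at $0$, such that $u$ is constant on weak stable leaves and $s$ on weak unstable leaves. Then

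$$
\omega=\rho\,ds\wedge du,\qquad d\mu=\rho\,ds\,du\,dr,
$$

where $\rho>0$ is of class $C^\alpha$. A rectangle projects to the corners $x=(s,u)$, $p=(s',u)$, $y=(s',u')$, $q=(s,u')$. Its area is $\Delta=\int_s^{s'}\!\int_u^{u'}\rho$.

Fix $\Theta\in G_1$ and consider a solution of $\phi^tz=\Theta z'$, with $z,z'$ well inside $D$ and $t$ above a large constant $t_0$. The flow contracts the stable segment through $z$, and $\Theta^{-1}$ turns its image into a short unstable segment through $z'$. The same holds with $z$ and $z'$ exchanged, since $\phi^tz'=\Theta^{-1}z$. By the local product structure, the solution lies on a unique *branch* $R:z\mapsto z'$ of the form

$$
z=(\sigma,a(\sigma')),\qquad z'=(\sigma',b(\sigma)),\qquad t=t(\sigma,\sigma'),\qquad \sigma,\sigma'\in I.\tag{A1}
$$

The derivatives satisfy $|\dot a|,|\dot b|\le Ce^{-\lambda t}$, and $t(\sigma,\sigma')$ is uniformly Lipschitz.

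Put $u_R=a(0)$, $u_R'=b(0)$ and $t_R=t(0,0)$. Let $e(\sigma,u)$ be the time that takes $(\sigma,u)$ to the strong stable leaf of $(0,u)$. This function is Hölder, and

$$
t(\sigma,\sigma')=t_R+e(\sigma,u_R)+e(\sigma',u_R')+O(e^{-\lambda t_R}).\tag{A2}
$$

Since $R$ preserves $|\omega|$, we have

$$
\rho(\sigma,a(\sigma'))\,|\dot a(\sigma')|=\rho(\sigma',b(\sigma))\,|\dot b(\sigma)|.
$$

Define $\kappa_R=|\dot a(0)|/\rho(0,u_R')$. Setting $\sigma=0$ or $\sigma'=0$ shows that $|\dot a|/\kappa_R$ and $|\dot b|/\kappa_R$ are uniformly $C^\alpha$. It also gives, with relative errors $O(e^{-\lambda t_R})$,

$$
|\dot a(\sigma')|\simeq\kappa_R\,\rho(\sigma',u_R'),\qquad |\dot b(\sigma)|\simeq\kappa_R\,\rho(\sigma,u_R).\tag{A3}
$$

The equation $\phi^{-t}z=\Theta z'$ is treated in the same way, with $s$ and $u$ exchanged. Its branches are $z=(a(\upsilon'),\upsilon)$, $z'=(b(\upsilon),\upsilon')$, and we put $s_R=a(0)$, $s_R'=b(0)$.

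**B. Counting loops.** The domain of $R$ is a strip of area comparable to $\kappa_R$. A point lies in boundedly many strips with $t_R\in[t,t+1]$. Hence

$$
\sum_{t\le t_R\le t+1}\kappa_R\le C.\tag{A4}
$$

Let $F(u,u',t)$ be Hölder, with support well inside $I\times I$ and in $t_*\le t\le t_*+1$. We claim that

$$
\sum_R\kappa_RF(u_R,u_R',t_R)=\Omega^{-1}\!\int F\,du\,du'\,dt+O(\|F\|e^{-\lambda t_*}).\tag{A5}
$$

The proof is a quantitative form of Margulis's argument [22]. Let $j\ge0$ be a bump at $0$ of width $\varrho$ and integral one. For $x=\phi^r(\sigma,u)$ and $x'=\phi^{r'}(\sigma',u')$ put

$$
\Psi(x,x',t)=\frac{j(\sigma)j(r)j(\sigma')j(r')\,F(u,u',t)}{\rho(\sigma,u)\rho(\sigma',u')},\qquad J=\iint\Psi(x,\Theta^{-1}\phi^tx,t)\,d\mu\,dt .
$$

As $\Theta$ preserves $\mu$, (ii) gives $J=\Omega^{-1}\int F+O(\|F\|\varrho^{-C}e^{-\lambda t_*})$.

On the other hand, the integral splits over the branches. On each of them $u=a(\sigma')$, $u'=b(\sigma)$ and $t=t(\sigma,\sigma')-r-r'$, so that

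$$
d\mu\,dt=\rho(\sigma,u)\,|\dot a(\sigma')|\,d\sigma\,d\sigma'\,dr\,dr'.
$$

By (A3) and (A4), $J$ equals the left side of (A5) up to $O(\|F\|(\varrho^{\alpha_0}+e^{-\lambda t_*}))$. Taking $\varrho=e^{-\lambda't_*}$ with small $\lambda'$ proves (A5).

**C. The partner.** Slide an encounter to the *central position* $|p|=|q|$, where both lengths are $O(|\Delta|^{1/2})$. Each side needs a time at least $\lambda\log(\delta^2/\Delta_0)-C$ to grow to length $\delta$. So both loop times are large, and the loops lie on branches $R_1,R_2$. Equations (4) become

$$
u=a_1(s'),\qquad u'=b_1(s),\qquad s=a_2(u'),\qquad s'=b_2(u).\tag{A6}
$$

The partner is defined by $R_1\tilde y=\tilde x$ and $R_2\tilde x=\tilde y$. With $\tilde x=(\tilde s,\tilde u)$ and $\tilde y=(\tilde s',\tilde u')$ this reads

$$
\tilde u'=a_1(\tilde s),\qquad \tilde u=b_1(\tilde s'),\qquad \tilde s=a_2(\tilde u'),\qquad \tilde s'=b_2(\tilde u).\tag{A7}
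$$

All four functions are contractions. Hence, for any pair of branches, each of the two systems has exactly one solution. This is the nonlinear form of the construction in [4].

The inverse unstable multipliers of $\gamma$ and $\gamma'$ are $|\dot a_1(s')\dot b_2(u)|$ and $|\dot b_1(\tilde s')\dot b_2(\tilde u)|$. Therefore, writing $\kappa_i=\kappa_{R_i}$,

$$
\mathcal A=|\dot a_1(s')\,\dot b_1(\tilde s')\,\dot b_2(u)\,\dot b_2(\tilde u)|^{1/2}\,(1+O(e^{-\lambda T}))\le C\kappa_1\kappa_2 .\tag{A8}
$$

Let $c_1$ join $x$ to $\tilde y$ in the domain of $R_1$, and let $c_2$ join $x$ to $\tilde x$ in the domain of $R_2$. Take both paths straight in the branch parameters. The curve $c_1-R_2c_2+R_1c_1-c_2$ is closed, and we define $\Delta S$ as the signed $\omega$-area it encloses. A change of the paths does not affect $\Delta S$, because $R_1$ and $R_2$ reverse $\omega$. The whole construction commutes with sliding, so we may use any position in which both loop times are large.

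Let $\theta_i=Ce^{-\lambda t_i}$ bound $|\dot a_i|$ and $|\dot b_i|$. Subtracting (A6) from (A7) gives

$$
|\tilde u-u'|+|\tilde u'-u|\le C\theta_1(|s-s'|+\theta_2|u-u'|),
$$

$$
|\tilde s-s|+|\tilde s'-s'|\le C\theta_2(|u-u'|+\theta_1|s-s'|).
$$

The four arcs deviate from the sides of the rectangle by amounts of the same order. Using also that the loop times are Lipschitz, we get

$$
|\Delta S-\Delta|\le C(\theta_1|s-s'|^2+\theta_2|u-u'|^2),\qquad |T_\gamma-T_{\gamma'}|\le C(|s-s'|+|u-u'|).\tag{A9}
$$

In the central position this yields $\frac12\le\Delta S/\Delta\le2$ and $|T_\gamma-T_{\gamma'}|^2\le C|\Delta|$.

It remains to find the phases. Trivialize $\mathcal L$ over $D$ so that transport along a path is $\exp(i\int\vartheta/\hbar)$, with $d\vartheta=\omega$. Let $\Pi^t$ be transport along the flow. The branches lift to

$$
\hat R_1=\hat\Theta_1^{-1}\Pi^{t_1},\qquad \hat R_2=\hat\Theta_2^{-1}\Pi^{-t_2}.
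$$

These maps are antilinear. They preserve the connection, since surfaces swept out by flow lines have no $\omega$-area. Thus $\hat R_i$ acts at $z$ as $v\mapsto e^{i\psi_i(z)}\bar v$, and $\psi_i$ increases along a path $c_i$ by $\hbar^{-1}\int_{c_i+R_ic_i}\vartheta$. On the fibres over $x$ and $\tilde x$, respectively,

$$
\hat\Theta_2\hat\Theta_1^{-1}\Pi^{T_\gamma}=\hat R_2^{-1}\hat R_1=e^{i\psi_2(x)-i\psi_1(x)},\qquad
\hat\Theta_2\hat\Theta_1\Pi^{T_{\gamma'}}=\hat R_2^{-1}\hat R_1^{-1}=e^{i\psi_2(\tilde x)-i\psi_1(\tilde y)} .
$$

So $W_\gamma$ is the first scalar times $\chi(\hat\Theta_1\hat\Theta_2^{-1})$, and $W_{\gamma'}$ is the second scalar times $\chi(\hat\Theta_1^{-1}\hat\Theta_2^{-1})$. By Stokes' theorem the ratio of the two scalars is $e^{i\Delta S/\hbar}$. This proves Theorem 1.

**D. Entrance and exit.** We turn to Theorem 2. Set

$$
\varepsilon=\alpha_0/10,\qquad c=\hbar^\varepsilon,\qquad L=\log^2(1/\hbar).
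$$

By (A4) and (A8), applied in the central position, the encounters with $T\le C/\hbar$ have total weight

$$
\textstyle\sum\mathcal A=O(\hbar^{-2}).\tag{A10}
$$

We may therefore cut $\Phi$ off smoothly to $|\zeta|\le\hbar^{-\varepsilon}$, with error $O(\hbar^\infty)$.

Now $|\Delta|\ll c^2$. Call the position with $|p|=c$ the *entrance* and the position with $|q|=c$ the *exit*, and let $t_{\rm enc}$ be the time between them. Let $\ell_1$ be the value of $t_1$ at the exit and $\ell_2$ the value of $t_2$ at the entrance. Then

$$
T_\gamma=\ell_1+\ell_2+2t_{\rm enc}.
$$

We next show that the condition of no overlap is simply $\ell_1,\ell_2>0$. Suppose that $t_1=0$ in a position with $|p|,|q|\le\delta$. Then $\Theta_1y=x$, so $\Theta_1$ moves a point by at most $C\delta$. For small $\delta$ this forces $\Theta_1$ to have a fixed point.

At that point the derivative of $\Theta_1$ reverses the flow direction and $\omega$, and it exchanges the stable and unstable lines. Its square is therefore the identity. As $\Theta_1$ is an isometry, $\Theta_1^2=1$. Hence $\Theta_1$ exchanges $x$ and $y$, and it maps the unstable side at $x$ isometrically onto the stable side at $y$. This gives $|q|\le C|p|$.

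From the exit onwards $|p|\ll|q|$, so $t_1$ cannot vanish there. Thus $\ell_1>0$ implies that $t_1$ stays positive until $|q|=\delta$, and then $\ell_1\ge\lambda\log(\delta/c)\gg t_0$. The same argument applies to $\ell_2$.

Let $x_+$ be the position of $x$ at the exit. The sum over encounters can now be written as a sum over boxes $j$ and over pairs of branches $(R_1,R_2)$ with $\ell_2>0$, weighted by $\pi_j(x_+)$.

In a given box, $x_+$ depends only on $(s,u,u')$. It solves $|q|=c$, where $|q|$ is Hölder and has time derivative at least $\lambda c$. Hence $\pi_j(x_+)$ and the time coordinate of $x_+$ have Hölder norms $O(1/c)$. At the exit, $|u-u'|\asymp c$ and $|s-s'|\asymp|\Delta|/c$.

Encounters with $|\Delta|\le C\hbar^5$ are negligible. One of $\ell_1,\ell_2$ is at most $T_\gamma/2$, say $\ell_1$. Then $R_2$ has duration at least $\lambda/\hbar$, and $|s_{R_2}-s'_{R_2}|\le C\hbar^5/c$. Applying (A5) to $R_2$ with a Hölder majorant, and (A4) to $R_1$, bounds the total weight by $C\hbar^3/c$.

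So we may also cut $\Phi$ off smoothly to $|\zeta|\ge\hbar^4$. After both cuts, $\int\Phi\,d\zeta=O(\hbar^4)$, and $\Phi$ and $\zeta\partial_\zeta\Phi$ are still bounded by a fixed rapidly decreasing function. Moreover $t_{\rm enc}=O(\log(1/\hbar))$. Since it is found by following the flow for a logarithmic time, $t_{\rm enc}$ has Hölder norm $O(\hbar^{-C})$.

Choose a smooth $\beta$ with $\beta(\ell)=0$ for $\ell\le L$ and $\beta(\ell)=1$ for $\ell\ge2L$. The times $\ell_1$ and $\ell_2$ cannot both be below $2L$, so

$$
1=\beta(\ell_1)\beta(\ell_2)+[1-\beta(\ell_1)]+[1-\beta(\ell_2)].\tag{A11}
$$

We evaluate the first term in F and the other two in G.

**E. Integrals over rectangles.** On the space of rectangles modulo sliding, define

$$
d\nu=[\rho(s,u)\rho(s',u)\rho(s,u')\rho(s',u')]^{1/2}\,ds\,du\,ds'\,du' .
$$

Changes of box act on $s$ and on $u$ separately and preserve $\rho\,ds\,du$, so $\nu$ is well defined. Let $F(\zeta)=\Phi(\zeta,v)$. We show that, uniformly in $v$,

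$$
\int|F(\Delta/\hbar)|\,d\nu=O(\hbar),\qquad \int F(\Delta/\hbar)\,d\nu=O(\hbar^{9/4}),\tag{A12}
$$

$$
\int F(\Delta/\hbar)\,t_{\rm enc}\,d\nu=-2\Omega\hbar\int F(\zeta)\log|\zeta|\,d\zeta+O(\hbar c^{\alpha_0}\log(1/\hbar)).\tag{A13}
$$

The second estimate in (A12) is the essential cancellation. Linearizing $\rho$ would not give it. Instead we write $\nu$ as the geometric mean of two measures for which $\Delta$ is distributed exactly uniformly.

Put $Y(\sigma)=|\int_u^{u'}\rho(\sigma,\upsilon)\,d\upsilon|$ and

$$
d\nu_1=\rho(s,u)\rho(s,u')\frac{Y(s')}{Y(s)}\,ds\,du\,ds'\,du'=\frac{\rho(s,u)\rho(s,u')}{Y(s)}\,ds\,du\,du'\,d\Delta .
$$

This measure is also independent of the box. The exit point does not depend on $s'$, so the last expression is a product of $d\Delta$ with a measure in $(s,u,u')$. The mass of the latter is $O(1)$, because $Y\asymp|u-u'|\asymp c$ at the exit. Hence

$$
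\int F(\Delta/\hbar)\,d\nu_1=O(\hbar)\int F\,d\zeta=O(\hbar^5).
$$

The exchange $s\leftrightarrow s'$, which replaces $(x,p,q)$ by $(p,x,y)$, is a globally defined involution that reverses $\Delta$. It carries $\nu_1$ to a measure $\nu_2$, which therefore obeys the same estimate. For the densities we have

$$
\nu=\sqrt{\nu_1\nu_2}=\tfrac12(\nu_1+\nu_2)-\tfrac12\big(\sqrt{\nu_1}-\sqrt{\nu_2}\big)^2 .
$$

At the exit, $\nu_2/\nu_1=1+O(|s-s'|^\alpha)=1+O(|\Delta/c|^{3/4})$. This gives the first bound in (A12). It also shows that the squared term contributes $O(\hbar^{5/2}c^{-3/2})=O(\hbar^{9/4})$, which gives the second.

The left side of (A13) is the integral of $F(\Delta/\hbar)\,d\nu\,dr$ over all rectangles with $|p|,|q|\le c$, now without identifying them under sliding. Here linearization suffices. With relative errors $O(c^{\alpha_0})$,

$$
d\nu\,dr\simeq d\mu(x)\,\rho(x)\,ds'du',\qquad \Delta\simeq\rho(x)(s'-s)(u'-u).
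$$

To the same accuracy, the conditions $|p|,|q|\le c$ read $|s'-s|\le c\,n_s(x)$ and $|u'-u|\le c\,n_u(x)$, with positive continuous functions $n_s,n_u$. The absolute value of the integrand has integral $O(\hbar\log(1/\hbar))$, so these replacements cause the error stated in (A13). At fixed $x$ the remaining integral is

$$
2\hbar\int F(\zeta)\log\frac{\rho\,n_sn_uc^2}{\hbar|\zeta|}\,d\zeta=-2\hbar\int F(\zeta)\log|\zeta|\,d\zeta+O(\hbar^5\log(1/\hbar)).
$$

Integration over $x$ proves (A13).

**F. Both loops long.** Consider the first term of (A11). Since $e^{-\lambda L}=O(\hbar^\infty)$, equations (A2), (A3) and (A6)–(A9) give the following, with errors $O(\hbar^\infty)$:

- The rectangle has coordinates $(u,u')=(u_{R_1},u'_{R_1})$ and $(s,s')=(s_{R_2},s'_{R_2})$, and $\Delta S=\Delta$.
- The weight $\mathcal A/(\kappa_1\kappa_2)$ is the density of $\nu$.
- The times are $\ell_i=t_{R_i}+e_i$ and $T=\ell_1+\ell_2+2t_{\rm enc}+e_3$, where $e_1,e_2,e_3$ depend only on the rectangle and $e_3=O(c)$.

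All functions involved have Hölder norms $O(\hbar^{-C})$. Split the two time ranges into unit intervals by a partition of unity, and apply (A5) first to $R_1$ and then to $R_2$. Up to $O(\hbar^\infty)$, the sum becomes

$$
\Omega^{-2}\!\int\! d\nu\!\iint\! d\ell_1d\ell_2\,\beta(\ell_1)\beta(\ell_2)\,\Phi\Big(\frac\Delta\hbar,\hbar T\Big)
=\Omega^{-2}\!\int\! dT\!\int\! d\nu\;\Phi\Big(\frac\Delta\hbar,\hbar T\Big)\,(T-2L'-e_3-2t_{\rm enc}),
$$

where $L'=\int_0^\infty(1-\beta)\,d\ell$.

Both $T$ and its range are $O(1/\hbar)$. By (A12), the term $T-2L'$ contributes $O(\hbar^{1/4})$ and the term $e_3$ contributes $O(c)$. By (A13), the term $-2t_{\rm enc}$ gives the integral in (6), with error $O(c^{\alpha_0}\log(1/\hbar))$.

**G. One loop short.** Consider the second term of (A11). The short loops are not equidistributed, so we show that each of them cancels separately.

Fix $R_1$, which has $t_{R_1}\le2L+C$. Then $t_{R_2}\ge\lambda/\hbar$. Up to $O(\hbar^\infty)$ we have $s=\tilde s=s_{R_2}$ and $s'=\tilde s'=s'_{R_2}$, and (A6) and (A7) determine the other coordinates from these. Applying (A5) to $R_2$ and shifting the time variable gives

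$$
\frac{\kappa_1}\Omega\int dT\int ds\int ds'\;Q(s,s')\,\Phi\Big(\frac{\Delta S}\hbar,\hbar T\Big).
$$

Here $Q=\pi_j(x_+)[1-\beta(\ell_1)]\,\mathcal A/(\kappa_1\kappa_2)$ is bounded. By (A3), (A8) and D, it satisfies $\|Q\|=O(1/c)$ uniformly in $R_1$.

On the support of the integrand, $|s'-s|\le C\hbar^{1-2\varepsilon}$. By (A9),

$$
\Delta S=(s'-s)\,Z(s)\,\big[1+O(|s'-s|^\alpha+|s'-s|/c)\big],\qquad Z(s)=\int_{a_1(s)}^{b_1(s)}\rho(s,\upsilon)\,d\upsilon,\qquad |Z|\asymp c .
$$

Replace $Q(s,s')$ by $Q(s,s)$ and $\Delta S$ by $(s'-s)Z(s)$. The integral over $s'$ is then a bounded multiple of $(\hbar/c)\int\Phi\,d\zeta=O(\hbar^5/c)$. The replacement itself changes this integral by

$$
O\big(\hbar c^{-1}\cdot\hbar^{(1-2\varepsilon)\alpha_0}c^{-1}\big)=O(\hbar^{1+\alpha_0-4\varepsilon}).
$$

Integration over $T$ supplies a factor $O(1/\hbar)$, and $\sum\kappa_1=O(L)$ by (A4). The total is $O(L\hbar^{\alpha_0-4\varepsilon})$, which decays like a power of $\hbar$.

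The third term of (A11) is treated at the entrance, with the two loops exchanged and with $s$ and $u$ exchanged. The systems (A6) and (A7) are invariant under this exchange, up to relabelling $\tilde x\leftrightarrow\tilde y$. So the same bound holds, and Theorem 2 is proved.

**H. The form factor.** By Theorem 1, for $\hbar=1/k$,

$$
\int h\,K_2\,d\tau=\frac1{|G_0|}\sum_{\Theta_1,\Theta_2}w(\Theta_1,\Theta_2)\sum\mathcal A\,\frac{T_\gamma T_{\gamma'}}{T_H^2}\,h\Big(\frac T{T_H}\Big)e^{ik\Delta S}.
$$

Since $|\Delta S|\le\pi/m$, Poisson summation and (A10) allow us to replace the average over $k\in\mathcal N$ by an integral, with error $O(N^{-\infty})$. Each term then decreases rapidly in $N\Delta S$.

By C we have $T_\gamma T_{\gamma'}=T^2+O(|\Delta S|)$. By (A10), the correction contributes $O(1/N)$. The inner sum thus becomes the sum in (6), with $1/N$ in place of $\hbar$ and

$$
\Phi(\zeta,v)=\int f(k)\,H\Big(\frac{2\pi v}{k\,\Omega_\chi}\Big)e^{ik\zeta}\,dk,\qquad H(\tau)=\tau^2h(\tau).
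$$

This function has mean zero in $\zeta$, because $f$ vanishes near $k=0$. Away from $k=0$ the Fourier transform of $\log|\zeta|$ is $-\pi/|k|$. The main term of (6) is therefore

$$
\frac4\Omega\cdot(-\pi)\cdot\frac{\Omega_\chi}{2\pi}\int H\,d\tau=-\frac{2d}{|G_0|}\int H\,d\tau ,
$$

the same for all types.

The sum over types is done by character orthogonality, as in [7, 8]. For fixed $\Theta_1$, the element $\hat g=\hat\Theta_1^{-1}\hat\Theta_2^{-1}$ runs once through $G_0$, up to phases, and $w=\chi(\hat\Theta_1^2\hat g)\chi(\hat g)^*$. Hence

$$
\sum_{\Theta_1,\Theta_2}w(\Theta_1,\Theta_2)=\frac{|G_0|}d\sum_{\Theta_1}\chi(\hat\Theta_1^2)=\frac{|G_0|^2}d\,\iota .
$$

Multiplying these factors, and including the prefactor $1/|G_0|$, gives $-2\iota\int\tau^2h\,d\tau$. This proves Theorem 3.
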